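\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{physical}{Physical interpretation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tA}{\widetilde{A}}

\title{Feynman checkers:\\ a short proof of the continuum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feynman anticheckers is a real-time lattice model of electrons and positrons on a line,
introduced by M.~Skopenkov and A.~Ustinov. Their main theorem approximates its propagator
by Bessel functions, with an error bound uniform in position, time, mass, and lattice step.
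We give a short proof of the full theorem, starting from the definition of the model.
In light-cone variables, the lattice and continuum propagators become values of the same
symmetric bilinear form, and we exchange its two arguments one at a time.
\end{abstract}

\tableofcontents

\section{Introduction}

We give a new proof that the propagator of Feynman anticheckers (see
Definition~\ref{def-model}) tends to the Feynman propagator of continuum quantum field
theory. The statement, including the error bound, is that of M.~Skopenkov and A.~Ustinov
\cite[Theorem~2]{SU-24} (see Theorem~\ref{th-main}).

The proof rests on a change of variables that turns the lattice dispersion relation into
a hyperbola (see Proposition~\ref{p-cone}). After that, the whole error analysis is one
lemma (see Lemma~\ref{l-swap}). The same estimate serves inside and outside the light
cone, on both sublattices, and for all masses and lattice steps.

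\subsection{Background}

The checkers model appeared in the book by R.~Feynman and A.~Hibbs
\cite[Problem~2.6]{FH-65}. J.~Narlikar \cite{Narlikar-72} identified its continuum limit
with the \emph{retarded} propagator, and an error estimate was proved in
\cite[Theorem~5]{SU-22}. F.~Ozhegov \cite{Ozhegov-22} obtained such a limit in an external
field. These results concern the interior of the light cone and just one sublattice.

Antiparticles, and with them the second sublattice, were added in \cite{SU-22,SU-24}.
The only proof of Theorem~\ref{th-main} known to us is the original one
\cite[\S4.2]{SU-24}. It compares two oscillatory integrals over the momentum. For each
component, it cuts off large momenta, replaces the phase, and replaces the amplitude.
This takes eight lemmas, several momentum ranges, and two cases according to the size of
the lattice step. Recently F.~Kuyanov, M.~Drmota, M.~Skopenkov, and A.~Ustinov
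\cite{KDSU-26} found uniform \emph{large-time} asymptotic formulae. Those are stated for a
fixed product of the mass and the lattice step, whereas here the product may tend to zero.

Our argument has the following sources. The Fourier integral, the halving of its interval,
and the subtraction of the massless term are from \cite{SU-22,SU-24}. Our factorized
integrand is a real-time relative of the \emph{discrete exponentials} used for Euclidean
Green functions by R.~Kenyon \cite{Kenyon-02} and by C.~Boutillier, B.~de~Tili\`ere, and
K.~Raschel \cite{BTR-17}. Contour integrals for the present model in the coordinates
$t\pm x$ appear in \cite[Proposition~1]{KDSU-26}. Changes of momentum variables that restore
Lorentz symmetry in quantum walks are discussed, for instance, in \cite{BDP-16}.
Exchanging arguments one at a time is J.~Lindeberg's device from his proof of the central
limit theorem \cite{Lindeberg-22}. Our contribution is the application of this device to
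the light-cone integrals.

\subsection{Organization of the paper}

The definition and all the statements are collected in \S\ref{sec-statements}, and the
proofs in \S\ref{sec-proofs}. No result of \cite{SU-22,SU-24} is assumed. Apart from
calculus and Plancherel's theorem, we need only four textbook properties of Bessel
functions, listed at the start of \S\ref{sec-proofs}. The outline, the remark, and the
physical interpretation play no role in the proofs.

\section{Feynman anticheckers: statements}\label{sec-statements}

\subsection{Proof outline}

For unit lattice step, the frequency $\omega$ and the momentum $p$ of a wave are related by
$\sqrt{1+m^2}\cos\omega=\cos p$. We proceed as follows.
\begin{description}
\item[Step 1:] in the variables $u=\tan\frac{\omega-p}{2}$ and $v=\tan\frac{\omega+p}{2}$
the relation becomes $uv=\mu^2$, which is the continuum mass shell for a mass $2\mu\approx m$.
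The wave becomes $e^{-a\arctan u}e^{-b\arctan v}$, where $a=i(t+x)$ and $b=i(t-x)$.
\item[Step 2:] we replace $\arctan v$ by $v$. By symmetry, the same estimate lets us replace
$\arctan u$ by $u$. What remains is a standard integral for a Bessel function.
\item[Step 3:] we replace $2\mu$ by $m$.
\end{description}

\subsection{Axiomatic definition}

\begin{definition}[{\cite[Definition~2]{SU-24}}]\label{def-model}
Take $m,\varepsilon,\delta>0$ with $\delta\varepsilon<1$. Let $A_1,A_2$ be complex functions
on the union of $\varepsilon\mathbb{Z}^2$ and its shift by
$(\frac{\varepsilon}{2},\frac{\varepsilon}{2})$. Write
$A_k^{\pm}(x,t):=A_k(x\pm\frac{\varepsilon}{2},t-\frac{\varepsilon}{2})$, and let
$\delta_{x0}$ be the Kronecker symbol. We require:
\begin{description}
\item[axiom 1:] on $\varepsilon\mathbb{Z}^2$,
\[
A_1=\frac{A_1^++m\varepsilon A_2^+}{\sqrt{1+m^2\varepsilon^2}},\qquad
A_2=\frac{A_2^--m\varepsilon A_1^-}{\sqrt{1+m^2\varepsilon^2}}+2\delta_{x0}\delta_{t0};
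\]
\item[axiom 2:] on the shifted lattice,
\[
A_1=\frac{A_1^+-i\delta\varepsilon A_2^+}{\sqrt{1-\delta^2\varepsilon^2}},\qquad
A_2=\frac{A_2^-+i\delta\varepsilon A_1^-}{\sqrt{1-\delta^2\varepsilon^2}};
\]
\item[axiom 3:] $A_1$ and $A_2$ are square-summable over $\varepsilon\mathbb{Z}^2$.
\end{description}
The \emph{lattice propagator} at a point $(x,t)\in\varepsilon\mathbb{Z}^2$ is
$\tA_k(x,t,m,\varepsilon):=\lim_{\delta\searrow0}A_k(x,t)$, where $k=1,2$.
\end{definition}

The axioms are unchanged by the rescaling
\begin{equation}\label{eq-scaling}
(x,t,m,\delta,\varepsilon)\mapsto(x/\varepsilon,t/\varepsilon,m\varepsilon,\delta\varepsilon,1).
\end{equation}
So it is enough to study $\tA_k(x,t):=\tA_k(x,t,m,1)$.

\subsection{Exact solution}

Throughout the paper,
\[
c:=\sqrt{1+m^2},\qquad \mu:=\frac{m}{1+c},\qquad \omega=\omega(p):=\arccos\frac{\cos p}{c}.
\]
Notice that $0<\mu<\min\{1,m\}$, $\mu^2=\frac{c-1}{c+1}$, $m-2\mu=m\mu^2$, and
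$c\sin\omega=\sqrt{m^2+\sin^2p}$.

\begin{proposition}[Fourier integral; cf.~{\cite[Proposition~1]{SU-24}}]\label{p-fourier}
Axioms 1--3 have exactly one solution, and the limit in Definition~\ref{def-model} exists.
For integers $x$ and $t\ge0$ we have
\begin{equation}\label{eq-fourier}
\begin{pmatrix}\tA_1(x,t)\\ \tA_2(x,t)\end{pmatrix}
=\frac{1}{2\pi}\int_{-\pi}^{\pi}
\begin{pmatrix} im\\ c\sin\omega+\sin p\end{pmatrix}
\frac{e^{ipx-i\omega t}}{c\sin\omega}\,dp.
\end{equation}
For $t<0$ we have $\tA_1(x,t)=\tA_1(-x,-t)$ and $\tA_2(x,t)=-\tA_2(-x,-t)$.
\end{proposition}

For $a,b\in\mathbb{C}$, put $\alpha=\alpha(\beta):=\arctan(\mu^2\cot\beta)$ and
\[
L_0(a,b):=\int_0^{\pi/2}e^{-a\alpha-b\beta}\,\frac{\cos\alpha}{\sin\beta}\,d\beta,\qquad
L_1(a,b):=e^{-\pi b/2}+b\int_0^{\pi/2}e^{-a\alpha-b\beta}\,d\beta.
\]
Both functions are continuous in $(a,b)$, since
$\cos\alpha/\sin\beta=(\sin^2\beta+\mu^4\cos^2\beta)^{-1/2}$ is bounded.
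For a given point $(x,t)\in\mathbb{Z}^2$ and $w\in\mathbb{C}$, denote
\[
\Pi w:=\begin{cases}\re w,&\text{for $x+t$ even},\\ i\im w,&\text{for $x+t$ odd}.\end{cases}
\]

\begin{proposition}[Light-cone integrals]\label{p-cone}
Let $x,t\in\mathbb{Z}$, $t\ge0$, and $|x|\ne t$. Put $a:=i(t+x)$ and $b:=i(t-x)$. Then
\begin{equation}\label{eq-cone}
\tA_1(x,t)=\frac{2i\mu}{\pi}\,\Pi L_0(a,b),\qquad
\tA_2(x,t)=\frac{2}{\pi}\,\Pi\,\frac{L_1(a,b)}{b}.
\end{equation}
If $|x|>t$ and $x+t+k$ is even, then $\tA_k(x,t)=0$.
\end{proposition}

\subsection{Asymptotic formulae}

Below $J_n,Y_n,K_n$ are the usual Bessel functions. Every constant implied by $O(\cdot)$ is
absolute, and square roots of complex numbers are the principal ones.

\begin{theorem}[Continuum limit; {\cite[Theorem~2]{SU-24}}]\label{th-main}
Let $m,\varepsilon>0$, $(x,t)\in\varepsilon\mathbb{Z}^2$, and $|x|\ne|t|$. Put
\[
n:=\frac{x+t}{\varepsilon},\qquad s:=\sqrt{|t^2-x^2|},\qquad
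\Delta:=\frac{1}{\bigl||x|-|t|\bigr|}+m^2(|x|+|t|).
\]
Then
\begin{align*}
\tA_1(x,t,m,\varepsilon)&=m\varepsilon\cdot
\begin{cases}
J_0(ms)+O(\varepsilon\Delta),&|x|<|t|,\ n\text{ odd},\\
-iY_0(ms)+O(\varepsilon\Delta),&|x|<|t|,\ n\text{ even},\\
0,&|x|>|t|,\ n\text{ odd},\\
\frac{2i}{\pi}K_0(ms)+O(\varepsilon\Delta),&|x|>|t|,\ n\text{ even};
\end{cases}\\
\tA_2(x,t,m,\varepsilon)&=m\varepsilon\,\frac{t+x}{s}\cdot
\begin{cases}
-J_1(ms)+O(\varepsilon\Delta),&|x|<|t|,\ n\text{ even},\\
iY_1(ms)+O(\varepsilon\Delta),&|x|<|t|,\ n\text{ odd},\\
0,&|x|>|t|,\ n\text{ even},\\
\frac{2i}{\pi}K_1(ms)+O(\varepsilon\Delta),&|x|>|t|,\ n\text{ odd}.
\end{cases}
\end{align*}
\end{theorem}

\begin{physical}
Up to the factor $4\varepsilon$, the main terms form one row of the continuum spin-$1/2$
Feynman propagator. One sublattice carries its real part, and the other its imaginary part.
\end{physical}

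All the nonzero cases come from the following estimate.

\begin{proposition}[Comparison]\label{p-compare}
Let $a,b\in\mathbb{C}$ satisfy $\re a,\re b\ge0$ and $|a|,|b|\ge1$. Put
\[
\zeta:=2\mu\sqrt a\sqrt b,\qquad D:=\frac1{|a|}+\frac1{|b|}+\mu^2(|a|+|b|).
\]
Then
\[
L_0(a,b)=2K_0(\zeta)+O(D),\qquad L_1(a,b)=\zeta K_1(\zeta)+O(|\zeta|D).
\]
\end{proposition}

\begin{remark}
For imaginary $a,b$, the phase $a\alpha+b\beta$ may or may not have a stationary point.
We never locate it. While one exponential is being replaced, the other is treated merely
as a bounded function with bounded derivatives.
\end{remark}

\section{Proofs}\label{sec-proofs}

The results depend on each other as follows:
\[
\boxed{\text{\ref{ssec-fourier}. Propositions \ref{p-fourier}--\ref{p-cone}}}
\longrightarrow
\boxed{\text{\ref{ssec-main}. Theorem \ref{th-main}}}
\longleftarrow
\boxed{\text{\ref{ssec-compare}. Proposition \ref{p-compare}}}
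\]

We use these standard facts; see \cite[3.471.9]{GR} for the first and
\cite[\S\S10.27, 10.29, 10.30, 10.40]{DLMF} for the others:
\begin{gather}
\int_0^\infty v^{k-1}e^{-bv-a\mu^2/v}\,dv=2\Bigl(\frac{\zeta}{2b}\Bigr)^{k}K_k(\zeta)
\quad\text{for }\re a,\re b>0,\ \zeta=2\mu\sqrt a\sqrt b,\ k=0,1;\label{eq-B1}\\
K_0(iz)=-\tfrac{\pi}{2}\bigl(Y_0(z)+iJ_0(z)\bigr),\quad
K_1(iz)=-\tfrac{\pi}{2}\bigl(J_1(z)-iY_1(z)\bigr)\quad\text{for }z>0;\label{eq-B2}\\
K_0'(w)=-K_1(w),\qquad (wK_1(w))'=-wK_0(w);\label{eq-B3}\\
|K_0(w)|+|K_1(w)|=O(1+1/|w|)\quad\text{for }\re w\ge0,\ w\ne0.\label{eq-B4}
\end{gather}

\subsection{Exact solution (Propositions~\ref{p-fourier}--\ref{p-cone})}\label{ssec-fourier}

\begin{proof}[Proof of Proposition~\ref{p-fourier}]
By \eqref{eq-scaling}, assume $\varepsilon=1$. Axiom~2 expresses the values on the shifted
lattice through those on $\mathbb{Z}^2$. Insert them into axiom~1 and pass to the Fourier
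series $\widehat A(t):=\sum_{x\in\mathbb{Z}}\binom{A_1(x,t)}{A_2(x,t)}e^{-ipx}$. We get
\[
\widehat A(t)=T\widehat A(t-1)+\delta_{t0}\,\xi,\qquad
\xi:=\begin{pmatrix}0\\2\end{pmatrix},\qquad
T:=\frac{1}{c\sqrt{1-\delta^2}}
\begin{pmatrix}e^{ip}+im\delta&m-i\delta e^{ip}\\ i\delta e^{-ip}-m&e^{-ip}+im\delta\end{pmatrix}.
\]
By Plancherel's theorem, axiom~3 means that $\sum_t\int_{-\pi}^{\pi}|\widehat A(t)|^2dp<\infty$.

Since $\det T=1$, the eigenvalues of $T$ are $\lambda$ and $\lambda^{-1}$, and
$(1-|\lambda|^{-2})\im\lambda=\im\operatorname{tr}T>0$.
So we can take $|\lambda|<1$, and then $\im\lambda<0$. The projection onto the
$\lambda$-eigenline along the other one is $P:=(T-\lambda^{-1})/(\lambda-\lambda^{-1})$.
The recurrence has the solution
\[
\widehat A(t)=\lambda^{|t|}P\xi\quad\text{for }t\ge0,\qquad
\widehat A(t)=\lambda^{|t|}(P\xi-\xi)\quad\text{for }t<0.
\]
It satisfies axiom~3 because $\lambda$ and $P$ are continuous in $p\in[-\pi,\pi]$. It is the
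only such solution because a nonzero sequence $(T^t\xi')_{t\in\mathbb{Z}}$ is unbounded for
every $p$.

Let $\delta\searrow0$. Then $\operatorname{tr}T\to2\cos\omega$. As $\im\lambda<0$ and
$\sin\omega\ge m/c$, we get, uniformly in $p$,
\[
\lambda\to e^{-i\omega},\qquad
P\xi\to\frac{i}{c\sin\omega}\begin{pmatrix}m\\ e^{-ip}-ce^{i\omega}\end{pmatrix}
=\frac{1}{c\sin\omega}\begin{pmatrix}im\\ c\sin\omega+\sin p\end{pmatrix}.
\]
Fourier inversion gives \eqref{eq-fourier}. For $t<0$, subtracting $\xi$ changes the sign of
the term $c\sin\omega$ in the last column, and the substitution $p\mapsto-p$ gives the
stated symmetries.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-cone}]
The map $p\mapsto\pi-p$ preserves $\sin p$ and $\sin\omega$, and takes $e^{ipx-i\omega t}$ to
$(-1)^{x+t}$ times its conjugate. Thus, after the factor $i$ is taken out of the first
component, $\int_{-\pi}^{\pi}$ in \eqref{eq-fourier} can be replaced by
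$2\Pi\int_{-\pi/2}^{\pi/2}$.

For $|p|<\pi/2$ we have $|p|<\omega<\pi/2$. Hence
\[
\alpha:=\frac{\omega-p}{2}\qquad\text{and}\qquad\beta:=\frac{\omega+p}{2}
\]
lie in $(0,\pi/2)$, and $ipx-i\omega t=-a\alpha-b\beta$. The relation
$c\cos(\alpha+\beta)=\cos(\beta-\alpha)$ is equivalent to
\[
\tan\alpha\tan\beta=\frac{c-1}{c+1}=\mu^2,
\]
so $\alpha$ is the function from the definition of $L_0,L_1$. It also gives
\[
c\sin\omega+\sin p=(c+1)\sin\beta\cos\alpha+(c-1)\cos\beta\sin\alpha
=(c+1)\frac{\sin\beta}{\cos\alpha}.
\]
Since $d\omega/dp=\sin p/(c\sin\omega)$, the variable $\beta$ increases from $0$ to $\pi/2$, and
\[
\frac{c\sin\omega+\sin p}{c\sin\omega}\,dp=2\,d\beta,\qquad
\frac{m\,dp}{c\sin\omega}=2\mu\,\frac{\cos\alpha}{\sin\beta}\,d\beta.
\]
This proves \eqref{eq-cone}, because the extra term $e^{-\pi b/2}/b=(-i)^{t-x+1}/(t-x)$ is
annihilated by $\Pi$.

Now let $x+t+k$ be even. Then $\tA_k(x,t)$ is real by \eqref{eq-cone}. Averaging
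\eqref{eq-fourier} with its conjugate, in which $p$ is replaced by $-p$, we get
\[
\re\begin{pmatrix}\tA_1(x,t)\\ \tA_2(x,t)\end{pmatrix}
=\frac{1}{2\pi}\int_{-\pi}^{\pi}
\begin{pmatrix}mU\\ \cos\omega t-iU\sin p\end{pmatrix}e^{ipx}\,dp,
\qquad U:=\frac{\sin\omega t}{c\sin\omega}.
\]
Here $\cos\omega t$ and $U$ are polynomials in $\cos\omega=(\cos p)/c$ of degrees at most $t$
and $t-1$. So the column consists of trigonometric polynomials in $p$ of degree at most $t$,
and the integral vanishes for $|x|>t$.
\end{proof}

\subsection{Comparison (Proposition~\ref{p-compare})}\label{ssec-compare}

By continuity, it suffices to prove the proposition for $\re a,\re b>0$. We assume this,
together with $|a|,|b|\ge1$, in the whole subsection. Then all the integrals below converge
absolutely.

For $v\ge0$, consider the functions
\[
e_a(v):=e^{-av},\qquad E_a(v):=e^{-a\arctan v},\qquad F_a(v):=\frac{E_a(v)}{\sqrt{1+v^2}}.
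\]
We have
\[
E_a'=\frac{-aE_a}{1+v^2},\qquad E_a''=\frac{(a^2+2av)E_a}{(1+v^2)^2},\qquad
F_a'=\frac{-(a+v)E_a}{(1+v^2)^{3/2}}.
\]
Hence each $h\in\{e_a,E_a,F_a\}$ satisfies
\begin{equation}\label{eq-h}
h(0)=1,\qquad |h|\le1,\qquad |h'|\le2|a|,\qquad\text{and, if }h\ne F_a,\quad |h''|\le2|a|^2.
\end{equation}

Introduce two pairings, the first for the functions $e,F$ and the second for $e,E$:
\[
[f,h]:=\int_0^\infty f(v)\,h\Bigl(\frac{\mu^2}{v}\Bigr)\frac{dv}{v},\qquad
\langle f,h\rangle:=\int_0^\infty f'(v)\Bigl(h\Bigl(\frac{\mu^2}{v}\Bigr)-1\Bigr)dv.
\]
Both are symmetric. For the first one, substitute $v\mapsto\mu^2/v$. For the second one,
integrate by parts before this substitution; the boundary term $(f(v)-1)(h(\mu^2/v)-1)$ tends
to zero at both ends. The substitution $v=\tan\beta$ and formula \eqref{eq-B1} give
\begin{equation}\label{eq-pairings}
\begin{aligned}
L_0(a,b)&=[F_b,F_a],&\qquad 2K_0(\zeta)&=[e_b,e_a],\\
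L_1(a,b)&=1-\langle E_b,E_a\rangle,&\qquad \zeta K_1(\zeta)&=1-\langle e_b,e_a\rangle.
\end{aligned}
\end{equation}

\begin{lemma}[Replacement of one argument]\label{l-swap}
Put $\eta:=\mu^2|a|$. Then
\begin{align}
[F_b,h]-[e_b,h]&=O\bigl(\eta+1/|b|\bigr)&&\text{for }h\in\{e_a,F_a\},\label{eq-swap0}\\
\langle E_b,h\rangle-\langle e_b,h\rangle&=O\bigl(|\zeta|(\eta+1/|b|)\bigr)
&&\text{for }h\in\{e_a,E_a\}.\label{eq-swap1}
\end{align}
\end{lemma}

\begin{proof}
Put
\[
\kappa(\beta):=\frac1\beta-\cot\beta,\quad \rho(\beta):=\frac1\beta-\frac1{\sin\beta}
\quad\text{for }0<\beta\le\frac\pi2;\qquad
\kappa(\beta)=\rho(\beta):=\frac1\beta\quad\text{for }\beta>\frac\pi2.
\]
These two fixed functions extend smoothly to $[0,\pi/2]$ and vanish at $0$. So both are
$O(\min\{\beta,1/\beta\})$ and have bounded variation. Moreover, $\kappa$ is continuous and
$0\le\kappa\le1/\beta$. Denote
\[
u(\beta):=\mu^2\Bigl(\frac1\beta-\kappa(\beta)\Bigr),\qquad
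R(\beta):=h(u(\beta))-h\Bigl(\frac{\mu^2}{\beta}\Bigr).
\]
Thus $u=\mu^2\cot\beta$ for $\beta\le\pi/2$, and $u=0$ afterwards. By \eqref{eq-h},
\begin{equation}\label{eq-R}
|R|\le2\eta\kappa,\qquad |1-h(u)|\le2\eta/\beta.
\end{equation}
In the pairings containing $F_b$ or $E_b$ we substitute $v=\tan\beta$, and in those
containing $e_b$ we just rename $v$ to $\beta$.

\emph{Proof of \eqref{eq-swap0}.} We have
$[F_b,h]=\int_0^\infty e^{-b\beta}(1/\beta-\rho)\,h(u)\,d\beta$. Therefore
\[
[F_b,h]-[e_b,h]=\int_0^\infty e^{-b\beta}\Bigl(\frac R\beta+\rho\,(1-h(u))\Bigr)d\beta
-\int_0^\infty e^{-b\beta}\rho\,d\beta.
\]
By \eqref{eq-R}, the absolute value of the first integral is at most
$2\eta\int_0^\infty(\kappa+|\rho|)\,d\beta/\beta=O(\eta)$. The second one is $O(1/|b|)$ by
integration by parts, since $\rho$ has bounded variation.

\emph{Proof of \eqref{eq-swap1}.} We have
$\langle E_b,h\rangle=-b\int_0^\infty e^{-b\beta}(h(u)-1)\,d\beta$. Therefore
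\[
\langle E_b,h\rangle-\langle e_b,h\rangle=-b\int_0^\infty e^{-b\beta}R\,d\beta.
\]
The function $R$ is continuous, is $O(\eta)$, and for $\beta\ne\pi/2$ satisfies, by \eqref{eq-h},
\[
|R'|=\Bigl|-\mu^2\kappa'\,h'(u)+\frac{\mu^2}{\beta^2}
\Bigl(h'\Bigl(\frac{\mu^2}{\beta}\Bigr)-h'(u)\Bigr)\Bigr|
\le2\eta|\kappa'|+\frac{2\eta^2\kappa}{\beta^2}.
\]
Put $\beta_0:=\sqrt{\eta/|b|}$. Estimate the integral trivially on $(0,\beta_0)$, and integrate
by parts on $(\beta_0,\infty)$:
\[
\Bigl|b\int_0^\infty e^{-b\beta}R\,d\beta\Bigr|
\le|b|\beta_0\sup|R|+|R(\beta_0)|+\int_{\beta_0}^\infty|R'|\,d\beta
=O\Bigl(|b|\beta_0\eta+\eta+\frac{\eta^2}{\beta_0}\Bigr).
\]
Since $|\zeta|=2\sqrt{\eta|b|}$, the first and the third terms on the right equal
$|\zeta|\eta/2$. The middle one is
$\eta=\frac12|\zeta|\sqrt{\eta/|b|}\le\frac14|\zeta|(\eta+1/|b|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-compare}]
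By the symmetry of the pairings,
\begin{align*}
[F_b,F_a]-[e_b,e_a]&=\bigl([F_b,F_a]-[e_b,F_a]\bigr)+\bigl([F_a,e_b]-[e_a,e_b]\bigr),\\
\langle E_b,E_a\rangle-\langle e_b,e_a\rangle
&=\bigl(\langle E_b,E_a\rangle-\langle e_b,E_a\rangle\bigr)
+\bigl(\langle E_a,e_b\rangle-\langle e_a,e_b\rangle\bigr).
\end{align*}
In each line, apply Lemma~\ref{l-swap} to the first bracket, and the same lemma with $a$ and
$b$ interchanged to the second one. The lines are $O(D)$ and $O(|\zeta|D)$ respectively, and
\eqref{eq-pairings} finishes the proof.
\end{proof}

\subsection{Asymptotic formulae (Theorem~\ref{th-main})}\label{ssec-main}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Rescaling \eqref{eq-scaling} preserves $m\varepsilon$, $ms$, $(t+x)/s$, $n$, and
$\varepsilon\Delta$, so we may assume $\varepsilon=1$. By the symmetries in
Proposition~\ref{p-fourier}, we may assume $t\ge0$. The two zero cases are contained in
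Proposition~\ref{p-cone}.

Put $a:=i(t+x)$, $b:=i(t-x)$, and $\sigma:=\sqrt a\sqrt b$. Then $\sigma=is$ for $|x|<t$, and
$\sigma=s$ for $|x|>t$. The numbers $|a|,|b|$ are $\bigl||x|-t\bigr|\ge1$ and $|x|+t$ in some
order, and $s$ lies between them. Hence $D\le2\Delta$ and $m^2s+1/s\le\Delta$.
Denote $\Phi_k(w):=wK_k(w)$. Propositions~\ref{p-cone} and~\ref{p-compare} give
\begin{equation}\label{eq-almost}
\tA_1(x,t)=\frac{2i}{\pi}\,\Pi\,\frac{\Phi_0(2\mu\sigma)+O(ms\Delta)}{\sigma},\qquad
\tA_2(x,t)=\frac{2}{\pi}\,\Pi\,\frac{\Phi_1(2\mu\sigma)+O(ms\Delta)}{b}.
\end{equation}

By \eqref{eq-B3}--\eqref{eq-B4}, we have $\Phi_k'(w)=O(|w|+1/|w|)$ for $k=0,1$ and $\re w\ge0$.
The segment from $2\mu\sigma$ to $m\sigma$ has length $m\mu^2s$, and $\mu<\min\{1,m\}$. Thus
\[
\Phi_k(m\sigma)-\Phi_k(2\mu\sigma)=O\Bigl(m\mu^2s\Bigl(ms+\frac1{\mu s}\Bigr)\Bigr)
=O\Bigl(ms\Bigl(m^2s+\frac1s\Bigr)\Bigr)=O(ms\Delta).
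\]
So $2\mu$ can be replaced by $m$ in \eqref{eq-almost}. As $\sigma/b=i(t+x)/\sigma$, we arrive at
\[
\tA_1(x,t)=m\Bigl(\frac{2i}{\pi}\,\Pi K_0(m\sigma)+O(\Delta)\Bigr),\qquad
\tA_2(x,t)=m\,\frac{t+x}{s}\Bigl(\frac{2}{\pi}\,\Pi\Bigl(\frac{is}{\sigma}K_1(m\sigma)\Bigr)
+O(\Delta)\Bigr).
\]
For $\sigma=s$ these are the required formulae outside the light cone. For $\sigma=is$ they
become the required formulae inside it by \eqref{eq-B2}.
\end{proof}

\end{document}
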